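\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}

\title{Short proofs of clustering and fragmentation\\
in the one-dimensional Axelrod model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Axelrod model is a relative of the voter model in which a culture
consists of $F$ features with $q$ states each, and neighbors with no feature
in common do not interact. Lanchier proved two theorems about it in one
dimension: the model with $F=q=2$ clusters, as does the constrained voter
model, and for $F<q$ the expected number of cultural domains on a path has an
explicit lower bound, linear in the length of the path. We give short,
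self-contained proofs of both. Clustering is deduced from the martingale
convergence theorem and the ergodic theorem, with no use of duality, random
walks or site recurrence. The lower bound, which we obtain at every time,
follows from the monotonicity of a single expectation.
\end{abstract}

\section{Introduction}

In the voter model \cite{CS,HL}, individuals imitate their neighbors whatever
these neighbors believe. Axelrod \cite{Ax} combined this social influence with
homophily, by letting similar individuals interact more often than dissimilar
ones. In his model, each vertex $x$ of a graph carries at time $t$ a culture
\[
X_t(x)=(X^1_t(x),\ldots,X^F_t(x))\in\{1,\ldots,q\}^F .
\]
Write $d(e)$ for the number of features on which the endpoints of an edge $e$
currently disagree. Each edge $e$ rings at rate one, and one of its endpoints
is then picked uniformly at random. If $d(e)\geq1$, then with probability
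$1-d(e)/F$ this endpoint copies from the other one a feature chosen uniformly
among the $d(e)$ on which they disagree. Otherwise there is no change. An edge
with $d(e)=F$ transmits nothing and is called \emph{frozen}.

A close relative is the constrained voter model of V\'azquez, Krapivsky and
Redner \cite{VKR}. Here each vertex holds an opinion $Z_t(x)\in\{-1,0,1\}$ and
adopts the opinion of each neighbor at rate $1/2$, except that $-1$ and $1$
ignore each other.

Simulations and mean-field calculations \cite{VVC} suggest that the
one-dimensional Axelrod model approaches consensus when $F>q$ and stays
fragmented when $F<q$. The first rigorous results are the two theorems below,
both due to Lanchier \cite{La}. Our purpose is to simplify their proofs.

\medskip
\noindent\textit{Growth of the cultural domains.}
The first theorem concerns the infinite line.

\begin{theorem}\label{th:cluster}
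Let $X_t$ be the Axelrod model on $\Z$ with $F=q=2$, and let $Z_t$ be the
constrained voter model on $\Z$. Suppose that the initial cultures,
respectively opinions, are i.i.d.\ and take each value with positive
probability. Then, for all $x,y\in\Z$,
\[
\lim_{t\to\infty}P(X_t(x)\neq X_t(y))=\lim_{t\to\infty}P(Z_t(x)\neq Z_t(y))=0 .
\]
\end{theorem}

The proof in \cite{La} projects the process onto a voter model, uses duality
with coalescing random walks to obtain clustering and site recurrence of that
voter model, and then eliminates the frozen edges by examining how they are
created. Lanchier and Schweinsberg \cite{LSch} treated $q=2$ and any $F$, from
the uniform initial law, and Lanchier and Scarlatos \cite{LS2,LS3} treated
voter models with a confidence threshold. These proofs all follow the
disagreements along the edges. They show that no edge stays frozen forever, and
they need a further argument for the extinction of the disagreements.

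We follow the descendants of each vertex instead. Their number is a
nonnegative martingale, so every family either dies or comes to rest. This
fact is not new. The martingale appears for the voter model in
\cite[Lemma~4]{La}, and our Lemma~\ref{lem:rest} is a step in the proof of
\cite[Lemma~4]{LS1}, where it serves to establish fixation. Our contribution is
to observe that it yields clustering almost at once. If some families came to
rest without dying, they would fill the line with mutually frozen neighbors,
and this would violate the conservation of densities.

\medskip
\noindent\textit{Persistence of the cultural domains.}
On the path $\{0,1,\ldots,N\}$, let $N(t)$ be the number of cultural domains
at time $t$, that is, of maximal intervals on which $X_t$ is constant.

\begin{theorem}\label{th:fragment}
Let $F<q$, and start the Axelrod model on $\{0,1,\ldots,N\}$ from independent,
uniformly distributed cultures. Then, for every $t\geq0$,
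\[
N^{-1}E(N(t))\ \geq\ \Bigl(1-\frac1q\Bigr)^F
+\frac{F}{q-F}\biggl(\Bigl(1-\frac1q\Bigr)^F-\Bigl(1-\frac1q\Bigr)\biggr),
\]
and the same bound holds for $N^{-1}\lim_{t\to\infty}E(N(t))$.
\end{theorem}

In \cite{La}, the bound on the limit comes from a coupling with an urn, which
is compared with a second urn and analyzed round by round. We give each edge a
weight and check that the expected total weight cannot decrease. Our weight is
the mean of the random weight that Lanchier and Scarlatos \cite{LS1} assign to
the edges of the initial configuration, and combine with large deviation
estimates, to prove fixation on $\Z$. We also need the fact that two colliding
disagreements annihilate with probability $1/(q-1)$. This is classical for the
Potts chain (see \cite{DZ}), and is derived for the Axelrod model from
ancestral lines in \cite[Lemma~7]{La} and \cite[Lemma~3]{LS1}. Here it comes
from addition modulo $q$.

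The next two sections are independent, and neither uses any result from the
articles just discussed.

\section{Proof of Theorem \ref{th:cluster}}

We treat the two models together. Let a finite set of \emph{types} be divided
into two \emph{classes} $S_0$ and $S_1$, and equipped with a symmetric relation
of \emph{compatibility} such that
\begin{equation}\label{eq:classes}
\text{each type is compatible with itself and with all types of the other class.}
\end{equation}
Each vertex of $\Z$ adopts the type of each compatible neighbor at rate
$\lambda>0$. The initial types are i.i.d., and both classes have positive
probability. We write $X_t$ for this process. The Axelrod model with $F=q=2$ is
the case
\[
\lambda=1/4,\qquad S_0=\{(1,1),(2,2)\},\qquad S_1=\{(1,2),(2,1)\},
\]
where compatible means having a common feature: copying the only differing
feature amounts to copying the whole culture. The constrained voter model is
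the case $\lambda=1/2$, $S_0=\{0\}$, $S_1=\{-1,1\}$. These are the partitions
behind the voter model projection of \cite{VR,La}, and \eqref{eq:classes} is
the condition under which \cite{LS3} proves that every vertex changes type
infinitely often.

Following Harris \cite{Ha}, draw arrows along each oriented edge at the times
of independent Poisson processes of rate $\lambda$. Give each vertex $x$ the
initial label $a_0(x)=x$. An arrow is \emph{open} if its endpoints have
compatible types just before it occurs, in which case its head adopts both the
type and the label of its tail. The construction is well defined since, up to
any finite time, the edges without arrows cut $\Z$ into finite intervals.
Copying a nearest neighbor preserves the properties
\[
X_t(x)=X_0(a_t(x))\qquad\text{and}\qquad a_t(x)\leq a_t(x+1).
\]
Hence the \emph{families} $A_t(y)=\{x:a_t(x)=y\}$ are finite intervals,
possibly empty, which partition $\Z$ and are ordered like their labels. All
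members of $A_t(y)$ have type $X_0(y)$, and an empty family stays empty.

\begin{lemma}\label{lem:rest}
For each $y$, we have $E(|A_t(y)|\mid X_0)=1$, and almost surely $A_t(y)$
equals a fixed set $A_\infty(y)$ for all large $t$.
\end{lemma}

\begin{proof}
The family changes only through the edges, at most two, that join one of its
members to a compatible vertex outside it. Each such edge adds a member at rate
$\lambda$ and removes one at rate $\lambda$. So $|A_t(y)|$ is a nonnegative
martingale, started at $1$, for the filtration generated by $X_0$ and the
arrows. It converges almost surely, and every change of the family changes it
by one, so there are only finitely many changes.
\end{proof}

Call $y$ a \emph{survivor} if $A_\infty(y)\neq\varnothing$.

\begin{lemma}\label{lem:die}
Almost surely there are no survivors.
\end{lemma}

\begin{proof}
Otherwise, there is a class $S_k$ such that, with positive probability, $0$ is
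a survivor and $X_0(0)\in S_k$. The initial type of a vertex and the arrows
leaving it form an i.i.d.\ sequence indexed by $\Z$, and the construction
commutes with translations. By the ergodic theorem, the set of survivors with
initial type in $S_k$ is almost surely unbounded in both directions.

Let $y<y'$ be consecutive survivors. The finitely many families between them
die, so the intervals $A_\infty(y)$ and $A_\infty(y')$ are adjacent. Arrows
cross the edge between these intervals at arbitrarily large times, and an open
one would change both families. Therefore $X_0(y)$ and $X_0(y')$ are
incompatible, and by \eqref{eq:classes} they belong to the same class.

It follows that all survivors have their type in $S_k$. Their limiting families
form a two-sided infinite sequence of adjacent nonempty intervals, so they
cover $\Z$. Thus, almost surely, $X_t(0)\in S_k$ for all large $t$. But
translation invariance and Lemma~\ref{lem:rest} give, for every $t$,
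\begin{align*}
P(X_t(0)\in S_k)
&=\sum_y P\bigl(0\in A_t(y),\ X_0(y)\in S_k\bigr)
 =\sum_y P\bigl(-y\in A_t(0),\ X_0(0)\in S_k\bigr)\\
&=E\bigl(|A_t(0)|\,\ind\{X_0(0)\in S_k\}\bigr)=P(X_0(0)\in S_k)<1 ,
\end{align*}
a contradiction.
\end{proof}

To conclude, note that if $x$ and $x+1$ have different types, then $x$ is the
right endpoint of a family. With $\max\varnothing=-\infty$, translation
invariance gives
\begin{equation}\label{eq:ends}
\begin{split}
P(X_t(x)\neq X_t(x+1))&\leq\sum_yP(\max A_t(y)=x)\\
&=\sum_yP(\max A_t(0)=x-y)=P(A_t(0)\neq\varnothing),
\end{split}
\end{equation}
which tends to zero by Lemmas~\ref{lem:rest} and~\ref{lem:die}. A union bound
over the edges between two given vertices proves Theorem~\ref{th:cluster}.
\hfill$\square$

\begin{remark}
The two exchanges of $0$ and $y$ above are elementary cases of the mass
transport principle \cite[Chapter~8]{LP}. The same method also recovers the
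theorem of \cite{LSch}, that the model with $q=2$ and any $F\geq2$ clusters
from the uniform product measure. Give each feature $i$ its own labels and its
own rate-one arrows, carrying independent uniform marks in $[0,1]$. An
$i$-arrow across $e$ copies feature $i$ and its label if the endpoints agree on
$i$, or if they disagree and the mark is less than $(F-d(e))/(2Fd(e))$. The
rates are again symmetric, so Lemma~\ref{lem:rest} and \eqref{eq:ends} hold for
each feature, and it suffices to exclude survivors. If they occur for one
feature, then by symmetry they occur for all. As in Lemma~\ref{lem:die}, their
families cover $\Z$, so every vertex has a final culture $X_\infty(x)$. In the
final configuration each edge has $d(e)\in\{0,F\}$, since otherwise arrows with
small marks would keep causing changes. Because $q=2$, the indicator of
$\{X^1_\infty(x)=X^2_\infty(x)\}$ then does not depend on $x$, and by
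ergodicity it is almost surely constant. This is impossible: swapping the two
states of the first feature preserves the law of the process, so the indicator
has mean $1/2$.
\end{remark}

\section{Proof of Theorem \ref{th:fragment}}

Let $Y_n$ be the configuration after $n$ rings. Then $X_t=Y_{K(t)}$, where $K$
is a Poisson process of rate $N$ independent of the chain $(Y_n)$. For a
configuration $Y$, an edge $e=\{x,x+1\}$ and a feature $i$, define the
\emph{increment}
\[
\delta^i(e)=Y^i(x+1)-Y^i(x)\in\Z/q\Z .
\]
The \emph{pattern} of $Y$ is the set of pairs $(e,i)$ with $\delta^i(e)\neq0$.
It determines all the numbers $d(e)$.

Each step of the chain is either void or a \emph{move} $(e,v,i)$, in which the
endpoint $v$ of $e$ copies feature $i$ across $e$. The probability of each move
depends on the configuration only through its pattern. The move $(e,v,i)$ sets
$\delta^i(e)$ to zero and adds its former value to $\delta^i(e')$, where $e'$
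is the other edge at $v$. If $v\in\{0,N\}$, that value is discarded.

\begin{lemma}\label{lem:uniform}
Given the pattern of $Y_n$, its nonzero increments are independent and uniform
on the nonzero residues modulo $q$. The same is true given, in addition, the
next move.
\end{lemma}

\begin{proof}
The second assertion follows from the first, because the move is chosen using
only the pattern. The first holds for $n=0$, when all increments are
independent and uniform on $\Z/q\Z$. Assume it for $n$, and condition on the
pattern of $Y_n$ and on the move. The step does nothing, discards a nonzero
increment, relocates one, or replaces two of them by their sum. In the last
case, the sum is independent of the other increments. Among the $(q-1)^2$ pairs
of nonzero residues, $q-1$ have sum zero, and $q-2$ have any prescribed nonzero
sum, so the sum is uniform on the nonzero residues given that it is not zero.
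In every case, given also the new pattern, the nonzero increments of $Y_{n+1}$
are independent and uniform. Averaging over the old pattern and the move
completes the induction.
\end{proof}

Now define the weight of an edge and the total weight of a configuration by
\[
w(e)=q\,\ind\{d(e)=F\}-d(e)\qquad\text{and}\qquad \Phi=\sum_e w(e).
\]

\begin{lemma}\label{lem:weight}
For all $n$, we have $E\Phi(Y_{n+1})\geq E\Phi(Y_n)$.
\end{lemma}

\begin{proof}
A void step changes nothing, so condition on the pattern of $Y_n$ and on a move
$(e,v,i)$. The edge $e$ is not frozen and loses one disagreement, so $w(e)$
increases by one. The only other weight that can change is $w(e')$, if $e'$
exists, and it suffices to show that its mean change is at least $-1$.

If $\delta^i(e')=0$, then $d(e')$ increases by one, so $w(e')$ decreases by at
most one. If $\delta^i(e')\neq0$, then by Lemma~\ref{lem:uniform} the two
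increments cancel with probability $1/(q-1)$. When they do, $d(e')$ decreases
by one, so $w(e')$ decreases by at most $q-1$. When they do not, $w(e')$ is
unchanged.
\end{proof}

A frozen edge has weight $q-F>0$ and separates two domains, while all other
edges have weight at most zero. Hence $\Phi(X_t)\leq(q-F)N(t)$. At time $0$,
each $d(e)$ is binomial with parameters $F$ and $1-1/q$. By
Lemma~\ref{lem:weight} and the independence of $K$ and $(Y_n)$,
\[
(q-F)\,E(N(t))\ \geq\ E\Phi(X_t)\ \geq\ E\Phi(X_0)
=N\biggl(q\Bigl(1-\frac1q\Bigr)^F-F\Bigl(1-\frac1q\Bigr)\biggr).
\]
Dividing by $N(q-F)$ and writing $q/(q-F)=1+F/(q-F)$ gives the stated bound.
Finally, $E(N(t))$ has a limit, because the transition probabilities of any
finite continuous-time Markov chain converge as $t\to\infty$. This proves
Theorem~\ref{th:fragment}. \hfill$\square$

\end{document}
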